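\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lw}{\mathcal{L}_\omega}
\newcommand{\Lh}{\widehat{L}_{\omega,\hbar}}
\newcommand{\Op}{\operatorname{Op}_\hbar}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Divergence of quantum Lindstedt series]{Divergence of quantum Lindstedt series and the range of semiclassical renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of arXiv:2301.12728 asserts that a small analytic perturbation of the Diophantine transport operator on the torus can be cancelled, up to unitary equivalence, by a counterterm whose Lindstedt series converges uniformly in $\hbar$. We show that this statement is false, and we give a short proof, without trees, of a sharp corrected version. The $n$-th coefficient of the series is bounded by $C^n\min(n,1/\hbar)^{n-1}$, and only the constant $C$ can be improved. Renormalization is exact for perturbations of size at most a small multiple of $\hbar$. For perturbations of size $\epsilon$ it holds up to $O(e^{-c/\epsilon})$, uniformly in $\hbar$.
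\end{abstract}

\maketitle

\section{Introduction and main results}

This note deals with the \emph{renormalization problem} for the operator $\Lh=-i\hbar\,\omega\cdot\nabla_x$ on $\T^d=\R^d/2\pi\Z^d$, whose symbol is $\Lw(x,\xi)=\omega\cdot\xi$. Throughout, $\omega$ is Diophantine: for some $\varsigma>0$ and $\gamma>d-1$,
\begin{equation}\label{e:dioph}
|\omega\cdot k|\ge\varsigma|k|^{-\gamma},\qquad k\in\Z^d\setminus\{0\}.
\end{equation}
Given a perturbation $tV(x,\xi)$, one looks for a \emph{counterterm} $R(t)$, depending on $\xi$ but not on $x$, and for a unitary operator $\U(t)$ on $L^2(\T^d)$ such that
\begin{equation}\label{e:conj}
\U(t)^*\big(\Lh+\Op(tV-R(t))\big)\,\U(t)=\Lh .
\end{equation}
Here $\Op$ is the Weyl quantization. The classical form of the question is due to Gallavotti \cite{Ga}, and was studied through tree and mould expansions in \cite{El,EV,GM}. Arnaiz \cite{Ar20} solved \eqref{e:conj} for $t\le\epsilon\hbar$, and expected this restriction not to be sharp. Theorem 1 of \cite{Ar23} claims to remove it, by a long analysis of cancellations between trees.

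Our aim was a simpler proof of that theorem. \emph{No proof at full strength exists, because the theorem is false.} It fails in every dimension, for a reason unrelated to small divisors. The counterterm acts through its averages over the \emph{perturbed} tori, along which $\xi$ oscillates with amplitude of order $t$, and this averaging annihilates certain functions of $\xi$ with frequency of order $1/t$. We turn this observation into a counterexample, and then prove the estimate that does hold.

Several tools come from earlier work. Newton's method with counterterms goes back to Moser \cite{Mo}. It was used with diagonal counterterms by Craig \cite{Cr} and P\"oschel \cite{Po}, and for \eqref{e:conj} in \cite{Ar20}, which is the closest predecessor of Section \ref{s:growth}. Bustamante and de la Llave \cite{BL} obtained Gevrey bounds, for a different problem, from a Newton method on power series. Letting the width of analyticity decrease linearly with the order is customary in estimates of Nekhoroshev type. Polynomial inequalities and category arguments were applied to the divergence of normal forms by P\'erez-Marco \cite{PM}, and the diagonalization of the Wannier--Stark operator by Bessel functions is classical. To our knowledge, formula \eqref{e:bessel}, the counterexample and the two-sided bound of Theorem \ref{t:growth} are new. No result of \cite{Ar20,Ar23} is used in the proofs.

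\subsection{Main results}

Write $z=(x,\xi)$, $w=(k,\eta)\in\Z^d\times\R^d$, and let $\kappa$ be the product of the counting and Lebesgue measures. The Banach space $\A_s=\A_s(T^*\T^d)$ consists of the real symbols
\[
a(z)=\int\widehat a(w)e^{iw\cdot z}\kappa(dw)
\quad\text{with}\quad
\|a\|_s:=\int|\widehat a(w)|e^{s|w|}\kappa(dw)<\infty .
\]
Those independent of $x$ form the subspace $\A_s(\R^d)$. For $a(t)=\sum t^na_n$ we put $\|a\|_{s,\epsilon}=\sum\epsilon^n\|a_n\|_s$, which defines the spaces $\A_{s,\epsilon}$. Up to a constant factor these are the norms of \cite{Ar23}. We fix $s_0>0$.

\begin{definition}\label{d:ren}
Let $(\epsilon_\hbar)_{0<\hbar\le1}$ be positive numbers. A symbol $V\in\A_{s_0}$ is \emph{renormalizable at scale $\epsilon_\hbar$} if there are $\epsilon,s>0$, counterterms $R_\hbar$ with
\[
R_\hbar|_{t=0}=0,\qquad \sup_{0<\hbar\le1}\|R_\hbar\|_{s,\epsilon\epsilon_\hbar}<\infty,
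\]
and unitary operators $\U_\hbar(t)$, analytic in $t\in[0,\epsilon\epsilon_\hbar]$, which satisfy \eqref{e:conj} on that interval.
\end{definition}

Theorem 1 of \cite{Ar23} says that every $V\in\A_{s_0}$ is renormalizable at scale $\epsilon_\hbar=1$. The condition $R_\hbar|_{t=0}=0$ belongs to the construction given there but is not repeated in the statement. The last sentence of the next theorem covers the literal statement as well.

\begin{teor}\label{t:false}
Suppose that $\limsup_{\hbar\to0}\epsilon_\hbar/\hbar=\infty$. For every $a\in\A_{s_0}(\R^d)$ outside a meagre set, the symbol
\[
V(x,\xi)=2a(\xi)\cos x_1
\]
is not renormalizable at scale $\epsilon_\hbar$. In particular, \cite[Thm.~1]{Ar23} is false. When $d=1$ and $\epsilon_\hbar=1$, the conclusion persists if the condition $R_\hbar|_{t=0}=0$ is dropped.
\end{teor}

The corrected statement is the following.

\begin{teor}\label{t:true}
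Let $0<s<s_0$. There are $\epsilon_0,C>0$, depending only on $\omega,s,s_0$, with the following property. If $\|V\|_{s_0}\le1$, $0<\epsilon\le\epsilon_0$ and $0<\hbar\le1$, then there exist $R\in\A_{s,\epsilon}(\R^d)$, with $R|_{t=0}=0$ and $\|R\|_{s,\epsilon}\le C\epsilon$, and unitary operators $\U(t)$, analytic in $t\in[0,\epsilon]$, such that
\[
\big\|\U(t)^*\big(\Lh+\Op(tV-R(t))\big)\U(t)-\Lh\big\|_{\mathcal L(L^2)}\le C\,2^{-\epsilon_0/\epsilon},
\qquad 0\le t\le\epsilon .
\]
If $\epsilon\le\epsilon_0\hbar$, the left-hand side is zero.
\end{teor}

\begin{remark}
By rescaling $t$, every $V\in\A_{s_0}$ is thus renormalizable at scale $\hbar$. Apart from analyticity in $t$, this part is due to Arnaiz \cite[Thm.~2]{Ar20}. Theorem \ref{t:false} shows that this scale is optimal in the sense of Definition \ref{d:ren}.
\end{remark}

Both theorems reflect the size of the Lindstedt series. Let $[\cdot,\cdot]_\hbar$ be the bracket of symbols corresponding to $\frac i\hbar[\cdot,\cdot]$, which for $\hbar=0$ is the Poisson bracket (see Appendix \ref{s:app}). The infinitesimal form of \eqref{e:conj} is
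\begin{equation}\label{e:lax}
\partial_tP+[H,P]_\hbar=0,\qquad P=\Lw+tV-R(t).
\end{equation}
Set $\Lambda_n=\min(n,1/\hbar)$, with $\Lambda_n=n$ if $\hbar=0$.

\begin{teor}\label{t:growth}
Let $0<s<s_0$. For $V\in\A_{s_0}$ and $\hbar\in[0,1]$, equation \eqref{e:lax} has a formal solution
$H=\sum_{n\ge1}t^{n-1}H_n(x,\xi)$, $R=\sum_{n\ge1}t^nR_n(\xi)$ with coefficients in $\bigcap_{r<s_0}\A_r$, and $R$ is unique. With constants $C_0\ge1$ and $c_0>0$ depending only on $\omega,s,s_0$:
\begin{enumerate}
\item[(i)] $\|H_n\|_s+\|R_n\|_s\le C_0^n\Lambda_n^{n-1}\|V\|_{s_0}^n$ for all $n\ge1$;
\item[(ii)] $\sup_{\|V\|_{s_0}\le1}|R_n(0)|\ge c_0^n\Lambda_n^{n-1}$ for all even $n\ge2$;
\item[(iii)] for $\hbar=0$ and $V$ outside a meagre set, $\sum t^nR_n(0)$ diverges for every $t\ne0$.
\end{enumerate}
\end{teor}

\begin{remark}
Theorems 2 and 3 of \cite{Ar23} are derived there from the same convergence claim as Theorem 1, so their proofs fail too. We do not decide whether \eqref{e:conj} can be solved for a fixed small $t$ and all $\hbar$ once the uniform analytic bound on $R_\hbar$ is given up.
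\end{remark}

The proof of Theorem \ref{t:false} occupies Sections \ref{s:div} and \ref{s:pf1}, which can be read on their own.

\section{Divergence of the Lindstedt series}\label{s:div}

We use two classical facts. First, a real polynomial $p$ of degree at most $n$ with $|p|\le1$ on $[-1,1]$ satisfies $|p'(0)|\le n$ (Bernstein), and its coefficient of degree $n$ has modulus at most $2^{n}$ (Chebyshev). Second, the Bessel function $J_0$ satisfies \cite[Ch.~XV]{Wa}
\begin{equation}\label{e:J0}
J_0(y)=\frac1{2\pi}\int_0^{2\pi}e^{-iy\cos x}dx=\prod_{l\ge1}\Big(1-\frac{y^2}{y_l^2}\Big),
\qquad 0<y_1<y_2<\cdots,\quad y_1<3 .
\end{equation}

\subsection{Formal conjugation of tridiagonal matrices}

Let $f_j=e^{ijx_1}$, $j\in\Z$. Given a complex sequence $\alpha=(\alpha_j)_{j\in\Z}$, define matrices $D$ and $A_\alpha$ by
\[
Df_j=jf_j,\qquad A_\alpha f_j=\alpha_jf_{j+1}+\alpha_{j-1}f_{j-1}.
\]
Consider the following equation between formal series in $\tau$:
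\begin{equation}\label{e:matrix}
(D+\tau A_\alpha-Q)\,U=UD,\qquad Q=\sum_{n\ge1}\tau^nQ_n,\quad U=\sum_{n\ge0}\tau^nU_n,
\end{equation}
where the $Q_n$ are diagonal, and $U_0$ is diagonal with nonzero entries. Dividing each column of $U$ by its diagonal entry preserves \eqref{e:matrix} and leaves $Q$ unchanged. So we may assume that $U_0=I$ and $\diag U_n=0$ for $n\ge1$. Then \eqref{e:matrix} is equivalent to
\[
Q_n=\diag(A_\alpha U_{n-1}),\qquad [D,U_n]=\sum_{m=1}^nQ_mU_{n-m}-A_\alpha U_{n-1}.
\]
As $[D,U_n]_{jl}=(j-l)(U_n)_{jl}$, this recursion has exactly one solution. By induction $U_n$ is a band matrix, and each entry of $U_n$ or $Q_n$ is a homogeneous polynomial of degree $n$, with real coefficients, in finitely many $\alpha_j$. We put
\[
p_n(\alpha):=(Q_n)_{00}.
\]
For $a\in\A_{s_0}(\R^d)$ and $\hbar>0$, let
\begin{equation}\label{e:q}
q_{n,\hbar}(a):=(\hbar\omega_1)^{1-n}p_n(\alpha),\qquad \alpha_j=a\big(\hbar(j+\tfrac12),0,\dots,0\big).
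\end{equation}
This is a continuous homogeneous polynomial of degree $n$ in $a$. For such a polynomial $q$ we write $\|q\|$ for the supremum of $|q|$ on the unit ball.

\begin{lemma}\label{l:unique}
Let $V=2a(\xi)\cos x_1$ and fix $\hbar>0$. Suppose that \eqref{e:conj} holds for small $t\ge0$, with $R=\sum_{n\ge1}t^nR_n$ in some $\A_{s,\epsilon}(\R^d)$ and with $\U(t)$ unitary and analytic at $t=0$. Then $R_n(0)=q_{n,\hbar}(a)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
By \eqref{e:weyl}, the selfadjoint operator $\widehat P=\Lh+\Op(tV-R(t))$ acts on the $f_j$ as $\hbar\omega_1(D+\tau A_\alpha-Q)$, where $\alpha$ is given by \eqref{e:q} and
\[
\tau=\frac t{\hbar\omega_1},\qquad Q_{jj}=\frac{R(t)(\hbar j,0,\dots,0)}{\hbar\omega_1}.
\]
Taking matrix elements in $\widehat P\,\U=\U\Lh$, we see that the Taylor series of $U_{jl}=\langle\U(t)f_l,f_j\rangle$ solve \eqref{e:matrix}. The unitary operator $\U(0)$ commutes with $\Lh$, whose eigenvalues are simple. Hence $U_0$ is diagonal with nonzero entries, and the uniqueness of $Q$ gives the claim.
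\end{proof}

\subsection{Linearization at a constant sequence}

\begin{lemma}\label{l:bessel}
Let $\theta\in\R$, $\beta_j=\sin(\theta(j+\frac12))$ and $\dot p_n=\partial_\mu p_n(1+\mu\beta)|_{\mu=0}$. Then
\begin{equation}\label{e:bessel}
\sum_{n\ge1}\dot p_n\tau^n=2\tau\,\frac{J_0'(y)}{J_0(y)},\qquad y=4\tau\sin\frac\theta2 .
\end{equation}
Consequently $|\dot p_n|\ge3^{-n}\theta^{n-1}$ if $n$ is even and $0<\theta\le1$.
\end{lemma}

\begin{proof}
Write $x$ for $x_1$. For $\alpha\equiv1$, the matrix $A_1$ is multiplication by $2\cos x$. The normalized solution of \eqref{e:matrix} is then $Q=0$, with $U$ the multiplication by $e^{-2i\tau\sin x}/J_0(2\tau)$.

For any sequence $b$, take $\alpha=1+\mu b$ and differentiate \eqref{e:matrix} at $\mu=0$. Since $U^{-1}(D+\tau A_1)=DU^{-1}$, we find
\[
U^{-1}(\tau A_b-\dot Q)U=[U^{-1}\dot U,D].
\]
These products make sense because every coefficient is a band matrix. A commutator with $D$ has zero diagonal, so
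\begin{equation}\label{e:average}
\diag(U^{-1}\dot QU)=\tau\diag(U^{-1}A_bU).
\end{equation}
As $U=I+O(\tau)$, this determines the diagonal series $\dot Q$ order by order.

Choose $b_j=e^{i\theta(j+1/2)}$. The translation $Tu(x)=u(x+\theta)$ is diagonal, with $Tf_j=e^{ij\theta}f_j$, and
\[
A_b=2\cos(x+\tfrac\theta2)\,T,\qquad
U^{-1}TU=e^{2i\tau(\sin x-\sin(x+\theta))}\,T=e^{-iy\cos(x+\theta/2)}\,T .
\]
For a function $g(x)$, the diagonal part of $gT$ is $T$ times the mean of $g$. Therefore, by \eqref{e:J0},
\[
\diag(U^{-1}TU)=J_0(y)\,T,\qquad \diag(U^{-1}A_bU)=2iJ_0'(y)\,T .
\]
Thus $\dot Q=2i\tau\,(J_0'/J_0)(y)\,T$ solves \eqref{e:average}. The entry $\dot Q_{00}$ is linear in $b$ with real coefficients, $T_{00}=1$, and $\beta=\operatorname{Im}b$. Taking imaginary parts gives \eqref{e:bessel}.

The product formula in \eqref{e:J0} gives $J_0'/J_0=-\sum_l2y/(y_l^2-y^2)$. Hence, for even $n$,
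\[
\dot p_n=-4\Big(4\sin\frac\theta2\Big)^{n-1}\sum_{l\ge1}y_l^{-n}.
\]
Keep the term $l=1$ and use $4\sin(\theta/2)\ge\theta$.
\end{proof}

\begin{remark}
The first orders can be checked by hand. The recursion gives $p_2=\alpha_{-1}^2-\alpha_0^2$ and
$p_4=\alpha_0^2(\frac12\alpha_1^2-\alpha_0^2)-\alpha_{-1}^2(\frac12\alpha_{-2}^2-\alpha_{-1}^2)$. So $\dot p_2=-4\sin\frac\theta2$ and $\dot p_4=-8\sin^3\frac\theta2$, in agreement with \eqref{e:bessel}.
\end{remark}

\subsection{Lower bounds}

\begin{prop}\label{p:lower}
There is $c=c(\omega,s_0)>0$ such that $\|q_{n,\hbar}\|\ge c^n\Lambda_n^{n-1}$ for all even $n\ge2$ and all $\hbar\in(0,1]$.
\end{prop}

\begin{proof}
For real $\mu$ with $|\mu|\le e^{-s_0n}$, consider
\[
a_\nu(\xi)=\big(1+\mu\sin(\Lambda_n\xi_1)\big)e^{-\nu|\xi|^2},\qquad\nu\to0^+ .
\]
The norm of the Gaussian tends to $1$, so $\limsup\|a_\nu\|_{s_0}\le1+|\mu|e^{s_0\Lambda_n}\le2$. The sequence attached to $a_\nu$ by \eqref{e:q} converges termwise to $1+\mu\beta$, with $\beta$ as in Lemma \ref{l:bessel} and $\theta=\hbar\Lambda_n\in(0,1]$. Since $p_n$ involves finitely many terms,
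\[
|\hbar\omega_1|^{1-n}\,|p_n(1+\mu\beta)|\le2^n\|q_{n,\hbar}\|,\qquad|\mu|\le e^{-s_0n}.
\]
Bernstein's inequality in $\mu$ and Lemma \ref{l:bessel} now yield
\[
ne^{s_0n}2^n\|q_{n,\hbar}\|\ge|\hbar\omega_1|^{1-n}|\dot p_n|\ge3^{-n}\big(\Lambda_n/|\omega_1|\big)^{n-1}.\qedhere
\]
\end{proof}

To obtain a single symbol that works for infinitely many $(n,\hbar)$, we use a polynomial form of the Banach--Steinhaus theorem.

\begin{lemma}\label{l:baire}
Let $q_j$ be continuous homogeneous polynomials of degrees $n_j\ge1$ on a real Banach space, and let $\lambda_j>0$ satisfy $\lambda_j\|q_j\|^{1/n_j}\to\infty$. Then the sequence $\lambda_j|q_j(a)|^{1/n_j}$ is unbounded for every $a$ outside a meagre set.
\end{lemma}

\begin{proof}
It suffices to show that each closed set $X_m=\{a:|q_j(a)|\le(m/\lambda_j)^{n_j}\text{ for all }j\}$, $m\in\mathbb N$, has empty interior. Suppose that $X_m$ contains the closed ball of centre $a_0$ and radius $r$, and let $\|a\|\le1$. The polynomial $\mu\mapsto q_j(a_0+\mu ra)$ is bounded by $(m/\lambda_j)^{n_j}$ on $[-1,1]$, and its coefficient of degree $n_j$ is $r^{n_j}q_j(a)$. Chebyshev's inequality gives $\lambda_j\|q_j\|^{1/n_j}\le2m/r$ for all $j$, a contradiction.
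\end{proof}

\section{Growth of the Lindstedt series}\label{s:growth}

In this section we construct the formal solution of \eqref{e:lax} and prove Theorem \ref{t:growth}(i). From the appendix we need the bracket estimate \eqref{e:bracket}, the average $\langle\cdot\rangle$ over $x$, and the operator $\Gamma$ that solves the cohomological equation \eqref{e:cohom}.

\subsection{Formal conjugation}\label{s:newton}

Let $\mathfrak g$ be the Lie algebra of formal series $\sum_{n\ge1}t^na_n$ with $a_n\in\bigcap_{r<s_0}\A_r$. For $F\in\mathfrak g$, the map $\ad_F=[F,\cdot]_\hbar$ raises the order in $t$, so $e^{\ad_F}$ is an automorphism of the Lie algebra $\R\Lw\oplus\mathfrak g$.

Start from $\Psi_0=\operatorname{Id}$ and $E_0=tV$. Given $\Psi_j$ and $E_j$, let $r_j\in\mathfrak g$ be the solution of
\begin{equation}\label{e:r}
r_j=\langle E_j\rangle-\langle(\Psi_j-\operatorname{Id})r_j\rangle .
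\end{equation}
It is found order by order, because $\Psi_j-\operatorname{Id}$ raises the order, and it does not depend on $x$. Then set
\begin{equation}\label{e:step}
G_j=E_j-\Psi_jr_j,\quad F_j=\Gamma G_j,\quad \Psi_{j+1}=e^{\ad_{F_j}}\Psi_j,\quad
E_{j+1}=\sum_{m\ge1}\frac{m}{(m+1)!}\ad_{F_j}^mG_j .
\end{equation}
By \eqref{e:r} we have $\langle G_j\rangle=0$. Hence $\ad_{F_j}\Lw=-G_j$ and $e^{\ad_{F_j}}(\Lw+G_j)=\Lw+E_{j+1}$. By induction,
\[
\Psi_j\Big(\Lw+tV-\sum_{i<j}r_i\Big)=\Lw+E_j,
\]
and $E_j,r_j,G_j,F_j$ are $O(t^{2^j})$. So $R=\sum r_j$ and $\Psi=\lim\Psi_j$ exist formally, and $\Psi P=\Lw$ for $P=\Lw+tV-R$.

The formula for the derivative of an exponential reads
\[
t\partial_t\big(e^{\ad_F}a\big)=e^{\ad_F}\big(t\partial_ta+[\widetilde F,a]_\hbar\big),\qquad
\widetilde F=\int_0^1e^{-u\ad_F}(t\partial_tF)\,du .
\]
Applying it to each factor of $\Psi$, we get $t\partial_t(\Psi a)=\Psi(t\partial_ta+[tH,a]_\hbar)$, where
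\begin{equation}\label{e:H}
tH:=\sum_{j\ge0}\Psi_j^{-1}\widetilde F_j .
\end{equation}
For $a=P$ the left-hand side vanishes, and this is \eqref{e:lax}.

Let $(H^\sharp,R^\sharp)$ be another solution, and suppose that $R^\sharp-R=O(t^n)$. Subtract the two equations, multiply by $t$ and apply $\Psi$. This gives
\[
nt^n(R_n-R_n^\sharp)+[\Psi(tH^\sharp-tH),\Lw]_\hbar=O(t^{n+1}).
\]
The bracket has zero average, so $R_n^\sharp=R_n$. Thus $R$ is unique.

By construction, $H_n$ and $R_n$ are finite linear combinations, with coefficients independent of $\hbar$, of expressions built from $n$ copies of $V$ by brackets, averages and $\Gamma$. In particular they are continuous homogeneous polynomials of degree $n$ from $\A_{s_0}$ to $\A_s$.

\subsection{Estimates}

By homogeneity we may assume $\|V\|_{s_0}\le1$. Fix $N\ge1$ and $\delta>0$, and put $\ell=(s_0-s)/2$. On $\mathfrak g$ we use the finite seminorms
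\[
|a|_\rho:=\sum_{n=1}^N\delta^n\|a_n\|_{\rho+\ell(1-n/N)},\qquad s\le\rho\le s+\ell .
\]
The width decreases with the order, and this makes $\ad_a$ a bounded operator.

\begin{lemma}\label{l:ad}
Let $C_1=\max(2\ell,1/\ell)$. If $a,b\in\mathfrak g$ and $s\le\rho<\rho+\sigma\le s+\ell$, then
\[
|[a,b]_\hbar|_\rho\le C_1\Lambda_N\,\sigma^{-1}\,|a|_{\rho+\sigma}\,|b|_\rho .
\]
\end{lemma}

\begin{proof}
On the left, the term $[a_m,b_n]_\hbar$ with $m+n\le N$ is measured at the width $r=\rho+\ell(1-(m+n)/N)$. On the right, $a_m$ is measured at a width at least $r+\sigma$. Since $m\ge1$, $b_n$ is measured at a width at least $r+\ell/N$. So \eqref{e:bracket} applies with the constant $\min(2/\hbar,N/(\ell\sigma))$, which is at most $C_1\Lambda_N/\sigma$ because $\sigma\le\ell$. Sum over $m$ and $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:growth}(i)]
Let $\rho_j=s+2^{-j}\ell$. Spend one half of $\rho_j-\rho_{j+1}$ in \eqref{e:cohom} and the other half in Lemma \ref{l:ad}. We obtain $K=K(\omega,s,s_0)\ge1$ such that, for all $j\ge0$, $b\in\mathfrak g$ and $s\le\rho\le\rho_{j+1}$,
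\begin{equation}\label{e:K}
|F_j|_s\le K^{j+1}|G_j|_{\rho_j},\qquad
|\ad_{F_j}b|_\rho\le K^{j+1}\Lambda_N|G_j|_{\rho_j}|b|_\rho .
\end{equation}
Choose $\delta=(32K^2\Lambda_N)^{-1}$. We claim that, for all $j\ge0$,
\begin{equation}\label{e:ind}
|E_j|_{\rho_j}\le\delta(2K)^{-j},\qquad
|\ad_{F_j}b|_\rho\le\frac{2^{-j}}{8K}|b|_\rho\quad(s\le\rho\le\rho_{j+1}).
\end{equation}
The first inequality holds for $j=0$. Assume it for $j$, and assume the second for all smaller indices. For $s\le\rho\le\rho_j$, the operators $\Psi_j^{\pm1}-\operatorname{Id}$ then have norm at most $e^{1/4}-1<1/2$ with respect to $|\cdot|_\rho$. So \eqref{e:r} and \eqref{e:step} give
\[
|r_j|_{\rho_j}\le2\delta(2K)^{-j},\qquad|G_j|_{\rho_j}\le4\delta(2K)^{-j}.
\]
By \eqref{e:K} and the choice of $\delta$, the second inequality in \eqref{e:ind} holds for $j$. Since $\sum_{m\ge1}m/(m+1)!=1$, it follows that
\[
|E_{j+1}|_{\rho_{j+1}}\le\frac1{8K}|G_j|_{\rho_j}\le\delta(2K)^{-j-1}.
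\]
This proves the claim.

Summing over $j$ gives $|R|_s\le4\delta$ and $\sum|F_j|_s\le8K\delta$. In \eqref{e:H}, the operators $\Psi_j^{-1}$ and $e^{-u\ad_{F_j}}$ have norm at most $3/2$, and $t\partial_t$ has norm at most $N$. Hence $|tH|_s\le18KN\delta$. Keeping only the terms of order $N$ in these seminorms, we conclude that
\[
\|H_N\|_s+\|R_N\|_s\le(18KN+4)\,(32K^2\Lambda_N)^{N-1}.
\]
The series $H$ and $R$ do not depend on $N$, which was arbitrary.
\end{proof}

\section{Quantum renormalization}

\subsection{Proof of Theorem \ref{t:false}}\label{s:pf1}

Choose $\hbar_j\to0$ with $\epsilon_{\hbar_j}/\hbar_j\to\infty$, and even integers $n_j\ge1/\hbar_j$. Put $q_j=q_{n_j,\hbar_j}$. As $\hbar_j^{1/n_j}\ge n_j^{-1/n_j}\ge1/2$, Proposition \ref{p:lower} gives
\[
\epsilon_{\hbar_j}\|q_j\|^{1/n_j}\ge\frac c2\,\frac{\epsilon_{\hbar_j}}{\hbar_j}\longrightarrow\infty .
\]
By Lemma \ref{l:baire}, the sequence $\epsilon_{\hbar_j}|q_j(a)|^{1/n_j}$ is unbounded for $a$ outside a meagre set. On the other hand, suppose that $2a(\xi)\cos x_1$ is renormalizable at scale $\epsilon_\hbar$, with $\|R_\hbar\|_{s,\epsilon\epsilon_\hbar}\le M$. By Lemma \ref{l:unique}, $|q_j(a)|\le M(\epsilon\epsilon_{\hbar_j})^{-n_j}$, so that sequence is bounded. This proves the first assertion.

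Now let $d=1$ and $\epsilon_\hbar=1$, and allow $R_\hbar$ to have a term $R_0$ of order zero in $t$, with $\|R_0\|_s\le M$. Comparing eigenvalues in \eqref{e:conj} at $t=0$ shows that the numbers $u_k=R_0(\hbar k)/(\hbar\omega)$ are integers. Their second differences are bounded by $\hbar\|R_0''\|_\infty/|\omega|\le2\hbar M/(s^2|\omega|)$, and so vanish for small $\hbar$. Then $u_k$ is affine in $k$. It tends to $0$ at infinity by the Riemann--Lebesgue lemma, so it is zero. Thus $\Op(R_0)=0$ for small $\hbar$, and the bound on $q_j(a)$ still holds for all large $j$. \qed

\subsection{Proof of Theorem \ref{t:true}}\label{s:pf2}

Let $\epsilon_0=1/(4C_0)$. Put $N=\infty$ if $\epsilon\le\epsilon_0\hbar$, and $N=\lfloor\epsilon_0/\epsilon\rfloor$ otherwise. In both cases $C_0\epsilon\Lambda_n\le1/4$ for $n\le N$, so Theorem \ref{t:growth}(i) gives
\[
\epsilon^{n-1}\big(\|H_n\|_s+\|R_n\|_s\big)\le C_04^{1-n},\qquad n\le N .
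\]
In this proof, $H$ and $R$ denote the sums over $n\le N$. They are holomorphic for $|t|<4\epsilon$, and $\|R\|_{s,\epsilon}\le2C_0\epsilon$. Write $P=\Lw+tV-R=\Lw+\sum t^mW_m$. By \eqref{e:lax},
\[
Z:=\partial_tP+[H,P]_\hbar=\sum_{l,m\le N<l+m}t^{l+m-1}[H_l,W_m]_\hbar .
\]
If $N=\infty$ then $Z=0$. Otherwise \eqref{e:bracket} gives, for $0\le t\le\epsilon$,
\[
\|Z(t)\|_0\le2C_0^2s^{-2}\sum_{l+m>N}4^{2-l-m}\le C'2^{-N}\le2C'\,2^{-\epsilon_0/\epsilon}.
\]

Define $\U$ by $\partial_t\U=-\frac i\hbar\Op(H)\,\U$ and $\U(0)=\operatorname{Id}$. Both $\Op(H)$ and $[\Lh,\Op(H)]=-i\hbar\Op(\omega\cdot\nabla_xH)$ are bounded and holomorphic in $t$. So this is a linear equation with bounded holomorphic coefficients, on $L^2$ and also on the domain of $\Lh$ with the graph norm. Its solution is analytic and invertible on both spaces, and it is unitary on $L^2$ for real $t$ because $H$ is real. On the domain of $\Lh$ we may therefore differentiate:
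\[
\partial_t\big(\U^*\Op(P)\,\U\big)=\U^*\Op(Z)\,\U .
\]
Integrating from $0$ to $t$ and using $\|\Op(Z)\|_{\mathcal L(L^2)}\le\|Z\|_0$ finishes the proof. \qed

\subsection{End of the proof of Theorem \ref{t:growth}}

Let $\hbar>0$ and $V=2a(\xi)\cos x_1$, so that $\|V\|_{s_0}\le2e^{s_0}\|a\|_{s_0}$. By Section \ref{s:pf2}, the full series $R$ solves \eqref{e:conj} for small $t$. Lemma \ref{l:unique} gives $R_n(0)=q_{n,\hbar}(a)$, and (ii) follows from Proposition \ref{p:lower}.

The multipliers in \eqref{e:moyal} satisfy $|m_\hbar-m_0|\le\hbar^2|w|^3|w'|^3$. By the description of $R_n$ at the end of Section \ref{s:newton}, for fixed $n$ the value $R_n(0)$ is therefore continuous at $\hbar=0$, uniformly for $\|V\|_{s_0}\le1$. This extends (ii) to $\hbar=0$. Finally, (iii) is Lemma \ref{l:baire} applied to the polynomials $V\mapsto R_{2j}(0)$ with $\lambda_j=1$. \qed

\section{Comparison with the tree expansion}

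The estimate that fails in \cite{Ar23} can be located. Lemma 10 and Proposition 1 of that paper imply $|\Omega_2(\delta,v)|\le C^n$ for the coefficient of any tree with $n$ nodes whose Fourier modes are $\pm1$. Take $d=1$ and $\omega=1$. Let the root have mode $-1$, and attach to it $m+1$ leaves of mode $1$ and $m$ leaves of mode $-1$. Writing $\Omega_2=-iu_m$, the recursion of \cite[Thm.~4]{Ar23} becomes
\[
\sum_{l=0}^m\binom{m+1}{l+1}\binom ml u_l=1,
\qquad\text{that is,}\qquad
\sum_{m\ge0}\frac{u_m\,(-y^2/4)^m}{m!\,(m+1)!}=-\frac{2J_0'(y)}{yJ_0(y)} .
\]
Hence $|u_m|=4^{m+1}m!\,(m+1)!\sum_ly_l^{-2m-2}$. This sequence begins $1,1,4,33,456$ and grows factorially. The proof of \cite[Lemma~9]{Ar23} bounds a number of covering decompositions by $2^n$. However, $m$ leaves of each sign have $m!$ maximal covering decompositions, one for each way of pairing opposite signs.

The same obstruction is visible in classical mechanics. Take $d=1$, $\omega=1$ and $V=2(1+\mu\sin\eta\xi)\cos x$. For $\mu=0$ the counterterm vanishes, and the orbits are the curves $\xi=E-2t\cos x$. A Hamiltonian conjugacy to $\Lw$ forces $\partial_\mu(tV-R)|_{\mu=0}$ to have zero mean on each of them. The mean of $e^{i\eta\xi}$ is $J_0(2t\eta)e^{i\eta E}$, and one finds
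\[
\partial_\mu R|_{\mu=0}=2t\,\frac{J_0'(2t\eta)}{J_0(2t\eta)}\cos\eta\xi .
\]
The pole at $t=y_1/(2\eta)$ tends to $0$ as $\eta\to\infty$. This formula and Theorem \ref{t:growth}(iii) appear to conflict also with \cite[Thm.~1.4]{GM}, attributed there to \cite{El,EV}, if that theorem is read as providing a single counterterm for an open set of actions. We have not examined the proofs in those works. Moser's finite-dimensional counterterms for one torus \cite{Mo} are not affected.

\appendix

\section{Pseudodifferential calculus on the torus}\label{s:app}

We recall the standard facts used above. For $w=(k,\eta)$ and $m\in\Z^d$, the Weyl quantization is determined by
\begin{equation}\label{e:weyl}
\Op(e^{iw\cdot z})\,e^{im\cdot x}=e^{i\hbar\eta\cdot(m+k/2)}e^{i(m+k)\cdot x}.
\end{equation}
Thus $\Op(a(\xi)e^{ik\cdot x})$ sends $e^{im\cdot x}$ to $a(\hbar(m+k/2))e^{i(m+k)\cdot x}$. The operators \eqref{e:weyl} are unitary, so $\|\Op(a)\|_{\mathcal L(L^2)}\le\|a\|_0$. Real symbols give selfadjoint operators. Composing two operators \eqref{e:weyl} shows that $\frac i\hbar[\Op(a),\Op(b)]=\Op([a,b]_\hbar)$, where
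\begin{equation}\label{e:moyal}
\begin{gathered}
{}[a,b]_\hbar(z)=\iint m_\hbar(w,w')\,\widehat a(w)\widehat b(w')\,e^{i(w+w')\cdot z}\kappa(dw)\kappa(dw'),\\
m_\hbar(w,w')=\frac2\hbar\sin\Big(\frac\hbar2(k\cdot\eta'-k'\cdot\eta)\Big).
\end{gathered}
\end{equation}
We put $m_0=k\cdot\eta'-k'\cdot\eta$. The bracket preserves real symbols. It satisfies the Jacobi identity, being a multiple of the commutator of the associative Moyal product, or the Poisson bracket if $\hbar=0$. Moreover $[\Lw,a]_\hbar=\omega\cdot\nabla_xa$.

Since $|m_\hbar|\le\min(2/\hbar,|w||w'|)$ and $|w|\le e^{\sigma|w|}/\sigma$, we have, for $r\ge0$ and $\sigma,\sigma'>0$,
\begin{equation}\label{e:bracket}
\|[a,b]_\hbar\|_r\le\min\Big(\frac2\hbar,\frac1{\sigma\sigma'}\Big)\|a\|_{r+\sigma}\|b\|_{r+\sigma'} .
\end{equation}
The average $\langle a\rangle$ over $x$ keeps the modes with $k=0$, so it does not increase any of the norms. Let $\Gamma$ remove these modes and divide the others by $i\omega\cdot k$. By \eqref{e:dioph},
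\begin{equation}\label{e:cohom}
[\Lw,\Gamma a]_\hbar=a-\langle a\rangle,\qquad
\|\Gamma a\|_r\le\frac1\varsigma\Big(\frac\gamma{e\sigma}\Big)^\gamma\|a\|_{r+\sigma}.
\end{equation}

\end{document}
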